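\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\aA}{{}_{\mathcal A}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qq}{\mathbb Q(q)}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\mathbb I_\bullet}
\newcommand{\Iw}{\mathbb I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ub}{\mathbf U_\bullet}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Udot}{\dot{\mathbf U}}
\newcommand{\Uidot}{\dot{\mathbf U}^\imath}
\newcommand{\B}{\mathbf B}
\newcommand{\Pa}{\mathbf P}
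\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\widetilde K}
\newcommand{\tE}{\widetilde E}
\newcommand{\T}{\mathtt T}
\newcommand{\ipsi}{\psi_\imath}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\zi}{\zeta_\imath}
\newcommand{\cL}{\mathcal L}
\newcommand{\dL}{{}^\omega L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A short construction of $\imath$canonical bases]
{A short construction of canonical bases for quantum symmetric pairs of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bao and Wang that, for a quantum symmetric pair $(\U,\Ui)$ of Kac-Moody type with general integral parameters, the tensor products of integrable highest weight modules and the modified algebra $\Uidot$ have $\imath$canonical bases. Integrality is derived from one factorization of a generating series, valid at every node of the Satake diagram, in which the bar involution reverses the order of the factors. The basis of $\Uidot$ comes from a $q^{-1}$-adic limit in a fixed vector space, and no projective system of modules is needed. We also deduce the Balagovi\'c-Kolb conjecture from the quantum Verma identities.
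\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\U$ be the quantum group of a symmetrizable Kac-Moody algebra, and put $\A=\Z[q,q^{-1}]$. A Satake diagram $(\I=\Iw\sqcup\Ib,\tau)$ and parameters $\vs_i,\kappa_i$ determine a coideal subalgebra $\Ui\subset\U$, introduced by Letzter \cite{Le99} in finite type and by Kolb \cite{Ko14} in general. One calls $(\U,\Ui)$ a quantum symmetric pair (QSP).

Bao and Wang extended the canonical bases of Lusztig and Kashiwara to QSP, first in finite type \cite{BW18a,BW18b} and then in Kac-Moody type \cite{BW21}. The main theorem of \cite{BW21} has two parts, which are Theorems 6.13 and 7.2 there.
\begin{itemize}
\item[(A)] Each tensor product $L(\la_1)\otimes\cdots\otimes L(\la_\ell)$ of integrable highest weight modules has an $\imath$canonical basis. The submodules $L(w\la,\mu)\subset L(\la)\otimes L(\mu)$ are compatible with it.
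\item[(B)] The modified algebra $\Uidot$ has an $\imath$canonical basis, asymptotically compatible with those of the modules $L(\wb\la,\mu)$. It is an $\A$-basis of the integral form $\aA\Uidot$.
\end{itemize}

The constructions of the bar involution $\ipsi$ and of the quasi-$K$-matrix $\Upsilon$, which enter the statement of this theorem, have since been simplified and freed from restrictions on the Cartan matrix \cite{AV22,Ko22,KY26}. We are not aware of another proof of (A) and (B) themselves in this generality.

\subsection{Obstacles}

Most of the length of the known proof comes from two steps.

The first is to lift the divided powers $F_i^{(n)}$ to integral bar invariant elements of $\Uidot$. In \cite[\S5]{BW21} the white nodes fall into three classes. When $\tau i=i\ne\wb i$, one proves two divisibility properties of an auxiliary element, combines them by a coprimality argument, and computes the bar involution on a family of polynomials. When $\tau i=i=\wb i$, no formula is given for general parameters, and the lifts are obtained by repeating the rank one canonical basis theory of \cite{BW18a}.

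The second is the passage from (A) to (B), which follows \cite[\S4.5, \S6]{BW18b}. One constructs a $K$-matrix isomorphism $L(\la)\to\dL(\tau\la)$ of $\Ui$-modules, uses it to arrange the modules $L(\wb\la,\mu)$ in a projective system, and shows that the transition maps asymptotically preserve the $\imath$canonical bases.

\subsection{Goal}

We prove (A) and (B), for all Satake diagrams and with the general parameters of \cite{BW21}, replacing the first step by one identity of power series and the second by one limit.

No result proved in \cite{BW21} is assumed. We use the canonical basis theory of $\U$ itself \cite{Lu94,Ka94,BW16}, and a few facts about $\Ui$ over the field $\Qq$, namely the existence of $\ipsi$ and $\Upsilon$ and the statements (Q1)--(Q3) in Section~\ref{sec:Ui}. All of these also underlie the proof in \cite{BW21}. The complements in that paper on the element $\Theta^\imath$ and on the bilinear form are not discussed here.

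\subsection{Fundamental Lemma of QSP}

The constructions of $\ipsi$ and $\Upsilon$ in \cite{BK15,BK19,AV22,Ko22} require a certain sign to be $+1$. This was conjectured by Balagovi\'c and Kolb and proved in \cite[\S4]{BW21} by means of two-sided cells. Kolb and Yakimov \cite{KY26} found a second proof, using short star products. We determine the sign by pairing with one monomial, whose symmetry is a quantum Verma identity.

\subsection{A generating series of divided powers}

Write the generators of $\Ui$ as $B_i=F_i+Y_i+\kappa_i\tK_i^{-1}$. We show that a generating series of $q$-Hermite polynomials in $B_i$ factors as
\[
e_v(tY_i)\;h_i(t\tK_i^{-1})\;e_v(tF_i),\qquad v=q_i^{-2},
\]
where $e_v$ is the $v$-exponential and $h_i$ is a scalar series. After a scalar normalization, all three factors are integral. The relations behind this formula are symmetric under $F_i\leftrightarrow Y_i$, $v\leftrightarrow v^{-1}$. So the bar conjugate series factors in the opposite order and is integral too. The induction of \cite{BW16,BW21} which shows that $\Upsilon$ acts integrally needs nothing more. In particular, it does not need bar invariant lifts.

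Unless $\tau i=i=\wb i$, we have $h_i=1$, and our lifts are the sums $\sum_a q_i^{-a(n-a)}Y_i^{(a)}F_i^{(n-a)}$. These occur, with their recursion, in \cite[\S5]{BW21}. The relevance of $q$-Hermite polynomials to QSP was found in \cite{CKY21,KY21}. For $\tau i=i=\wb i$ and special parameters, the closest earlier formulas are the expansions of Berman and Wang \cite{BeW18}. What we add is the middle factor, which covers these nodes for all parameters, and the use of the symmetry.

\subsection{The $\imath$canonical basis of $\Uidot$}

Every weight $\zeta$ in a class $\zi$ gives an identification $p_\zeta$ of $\Uidot\one_{\zi}$ with one and the same space $\Pa=\U^-\Ub^+$; cf.\ \cite[\S3.8]{BW18b}. The maps $p_\zeta$ converge to a map $p_\infty$ as $\zeta\to\infty$. We choose the integral bar invariant elements whose images under $p_\infty$ are congruent to canonical basis elements modulo $q^{-1}$. For each of them the congruence persists for large $\zeta$, and (B) follows.

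The map $p_\infty$ is a form of the Letzter map of \cite{KY21}. In quasi-split type it corresponds to the isomorphism $\jmath$ of Brundan, Wang and Webster \cite{BWW25}; see \cite{Wa21} for a similar limit in $\Udot$. Here it serves to construct the $\imath$canonical basis.

\subsection{The organization}

Sections~\ref{sec:QG} and \ref{sec:Ui} collect what we need about $\U$ and $\Ui$. The Fundamental Lemma is proved in Section~\ref{sec:lem}, and the factorization in Section~\ref{sec:DP}. Part (A) is Theorem~\ref{thm:A} in Section~\ref{sec:mod}, and part (B) is Theorem~\ref{thm:B} in Section~\ref{sec:alg}.

\section{Quantum groups and canonical bases}\label{sec:QG}

This section fixes notation, following \cite{Lu94}, and states the facts about canonical bases that we quote.

\subsection{}

Fix a Cartan datum $(\I,\cdot)$ and a root datum $(Y,X,\langle\cdot,\cdot\rangle)$ with linearly independent simple coroots $i\in Y$ and linearly independent simple roots $\alpha_i\in X$. We identify $\nu\in\N[\I]$ with the corresponding sum of simple roots. Let $W$ be the Weyl group and $X^+$ the set of dominant weights. We write $\la\gg0$ if all $\langle i,\la\rangle$ are sufficiently large.

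The $\Qq$-algebra $\U=\U^-\U^0\U^+$ has generators $E_i,F_i,K_\mu$. With $q_i=q^{i\cdot i/2}$ and $\tK_i=K_{(i\cdot i/2)i}$, its coproduct is given by
\begin{equation}\label{eq:Delta}
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\quad
\Delta(F_i)=1\otimes F_i+F_i\otimes\tK_i^{-1},\quad
\Delta(K_\mu)=K_\mu\otimes K_\mu .
\end{equation}
The anti-linear involution $\psi$ and the linear anti-involution $\sigma$ both fix $E_i,F_i$ and invert $K_\mu$. The divided powers generate $\A$-algebras $\aA\U^\pm$. The modified algebra $\Udot=\bigoplus_\zeta\U^-\U^+\one_\zeta$ has the $\psi$-stable $\A$-form $\aA\Udot=\bigoplus_\zeta\aA\U^-\,\aA\U^+\one_\zeta$, whose elements we call integral. Let $\T_w=\T''_{w,+1}$ be the braid group automorphisms. If $w\alpha_i$ is a positive root, then $\T_w(E_i^{(n)})\in\aA\U^+$ \cite[41.1.3]{Lu94}.

The linear maps $r_i,{}_ir$ on $\U^+$ are defined by $r_i(E_j)={}_ir(E_j)=\delta_{ij}$ and
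\[
r_i(xx')=x\,r_i(x')+q^{i\cdot|x'|}r_i(x)x',\qquad
{}_ir(xx')={}_ir(x)x'+q^{i\cdot|x|}x\,{}_ir(x'),
\]
where $|x|$ is the weight of $x$. Each $r_i$ commutes with each ${}_jr$, and by \cite[3.1.6]{Lu94}
\begin{equation}\label{eq:comm}
[F_i,x]=\frac{r_i(x)\tK_i-\tK_i^{-1}\,{}_ir(x)}{q_i^{-1}-q_i}\qquad(x\in\U^+).
\end{equation}
Lusztig's bilinear form on $\U^+$ is invariant under $\sigma$ and diagram automorphisms, and $(E_jx,x')=(1-q_j^{-2})^{-1}(x,{}_jr(x'))$ \cite[1.2]{Lu94}.

\subsection{}

For $\mu\in X^+$, let $L(\mu)$ be the simple module with highest weight vector $\eta_\mu$, and $\dL(\mu)$ the simple module with lowest weight vector $\xi_{-\mu}$. A vector of weight $\mu-\nu$ in $L(\mu)$ is said to have depth $\hgt\nu$. Put
\[
\U_{<n}=\sum_{\hgt\nu<n}\U^-_{-\nu}\U^0\U^+,\qquad L(\mu)_{<n}=\U_{<n}\,\eta_\mu .
\]
The spaces $\U_{\le n}=\U_{<n+1}$ form an algebra filtration. Suppose that $f\in\U^-$ is homogeneous of height $n$, that $u\in f+\U_{<n}$, and that $x\in L(\mu)$ has depth $d$. For any vector $m$ in a $\U$-module $M$, \eqref{eq:Delta} gives
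\begin{equation}\label{eq:tri}
u(m\otimes x)\in m\otimes fx+M\otimes L(\mu)_{<n+d}.
\end{equation}

\subsection{}

Let $\B$ be the canonical basis, with images $b^\pm\in\U^\pm$. The nonzero vectors $b^-\eta_\la$ and $b^+\xi_{-\la}$ form the canonical bases of $L(\la)$ and $\dL(\la)$. Any finitely many elements of $\B$ give distinct nonzero vectors once $\la\gg0$. For $w\in W$, let $\eta_{w\la}\in L(\la)$ be the canonical basis vector of weight $w\la$.

In a tensor product $M$ of such modules, a \emph{product vector} is a tensor product of canonical basis vectors. Let $\aA M$ and $\cL$ be the spans of the product vectors over $\A$ and $\Z[q^{-1}]$, and write $\equiv$ for congruence modulo $q^{-1}\cL$. The lattice $\aA M$ is stable under $\aA\Udot$. We quote the following facts.

\begin{itemize}
\item[(C1)] (\cite[24.3]{Lu94}, \cite[Theorem 2.9]{BW16}.) Let $M$ be $\dL(\la)\otimes L(\mu)$ or $L(\la_1)\otimes\cdots\otimes L(\la_\ell)$. Let $\Theta\in1\otimes1+\prod_{\nu\ne0}\U^-_{-\nu}\otimes\U^+_\nu$ be the quasi-$R$-matrix. The rule $\psi=\Theta\circ(\psi\otimes\psi)$ inductively defines an anti-linear involution of $M$ that preserves $\aA M$ and satisfies $\psi(um)=\psi(u)\psi(m)$. Each product vector is congruent to a unique $\psi$-invariant vector. These are weight vectors and form a basis $\B(M)$ of $\cL$, the canonical basis.

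\item[(C2)] (\cite[25.2.1]{Lu94}.) The algebra $\aA\Udot$ has a $\psi$-invariant $\A$-basis $\dot\B=\{b_1\diamondsuit_\zeta b_2\}$, indexed by $b_1,b_2\in\B$ and $\zeta\in X$, with $b_1\diamondsuit_\zeta b_2\in\Udot\one_\zeta$. If $\mu-\la=\zeta$, then $(b_1\diamondsuit_\zeta b_2)(\xi_{-\la}\otimes\eta_\mu)$ is the canonical basis vector congruent to $b_1^+\xi_{-\la}\otimes b_2^-\eta_\mu$, or is zero if this tensor is zero.

\item[(C3)] (\cite[Proposition 2.11]{BW16}.) The homomorphism $\chi:L(\la+\mu)\to L(\la)\otimes L(\mu)$ with $\eta_{\la+\mu}\mapsto\eta_\la\otimes\eta_\mu$ takes canonical basis vectors to canonical basis vectors.

\item[(C4)] (\cite[\S8.2]{Ka94}.) We have $\dot\B\,\eta_{w\la}\subset\B(L(\la))\cup\{0\}$ for $\la\in X^+$ and $w\in W$.
\end{itemize}

We use Lusztig's lemma \cite[24.2.1]{Lu94} in the following form.

\begin{lem}\label{lem:Lu}
Let $N$ be a free $\A$-module with basis $S$, let $d:S\to\N$, and let $N_{<n}$ be the span of $\{s\mid d(s)<n\}$. Let $\phi$ be an anti-linear involution with $\phi(s)\in s+N_{<d(s)}$ for all $s$. Then $s+q^{-1}\Z[q^{-1}]S$ contains a unique $\phi$-invariant element $s^\phi$, and $s^\phi\in s+N_{<d(s)}$. The only $\phi$-invariant element of $q^{-1}\Z[q^{-1}]S$ is $0$.
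\end{lem}

\begin{proof}
In an invariant element, the coefficients with $d$ maximal are bar invariant. This gives the last claim and uniqueness. By induction on $d(s)$, write $\phi(s)-s=\sum_{d(r)<d(s)}a_rr^\phi$. Then $\overline{a_r}=-a_r$, so $a_r=g_r-\overline{g_r}$ with $g_r\in q^{-1}\Z[q^{-1}]$. Take $s^\phi=s+\sum g_rr^\phi$.
\end{proof}

\subsection{The submodules $L(w\la,\mu)$}

For $\la,\mu\in X^+$ and $w\in W$, put $L(w\la,\mu)=\U(\eta_{w\la}\otimes\eta_\mu)\subset L(\la)\otimes L(\mu)$. The next proof is Kashiwara's, as recorded in \cite[Theorem 2.2]{BW21}; we carry it out modulo $q^{-1}$.

\begin{prop}\label{prop:Lw}
For $b\in\dot\B$, the vector $b(\eta_{w\la}\otimes\eta_\mu)$ is a canonical basis vector or zero. Hence $L(w\la,\mu)$ is spanned by canonical basis vectors.
\end{prop}

\begin{proof}
Call a linear map \emph{good} if the image of each product vector is congruent to a product vector or to $0$. Composites and tensor products of good maps are good. By \cite[23.3.10]{Lu94} there are $\nu,\nu'\in X^+$ and a homomorphism $\phi:\dL(\nu)\otimes L(\nu')\to L(\la)$ with $\xi_{-\nu}\otimes\eta_{\nu'}\mapsto\eta_{w\la}$. It is good by (C2) and (C4), and $\chi$ is good by (C3). So
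\[
(\phi\otimes1)(1\otimes\chi):\dL(\nu)\otimes L(\nu'+\mu)\longrightarrow L(\la)\otimes L(\mu)
\]
is a good homomorphism, and it sends $\xi_{-\nu}\otimes\eta_{\nu'+\mu}$ to $\eta_{w\la}\otimes\eta_\mu$. By (C2), $b(\eta_{w\la}\otimes\eta_\mu)$ is congruent to a product vector or to $0$. It is $\psi$-invariant, since $b$ and $\eta_{w\la}\otimes\eta_\mu$ are. Now apply (C1).
\end{proof}

\section{The $\imath$quantum groups}\label{sec:Ui}

In this section we define $\Ui$ and $\Uidot$ and state the results about them that we quote. None of these results involves an integral form.

\subsection{}

Let $\Ib\subset\I$ be of finite type, and $\Iw=\I\setminus\Ib$. Let $\wb$, $2\rho_\bullet$ and $2\rho_\bullet^\vee$ be the longest element, the sum of the positive roots and the sum of the positive coroots for $\Ib$. Let $\Ub$ be generated by $E_j,F_j,\tK_j^{\pm1}$ $(j\in\Ib)$, and let $\B_\bullet\subset\B$ index the canonical basis of $\Ub^+$. Let $\tau$ be an involution of the Cartan datum and of the root datum. We assume that $(\Ib,\tau)$ is admissible: $\tau$ preserves $\Ib$ and acts on it as $-\wb$, and $\langle\rho_\bullet^\vee,\alpha_i\rangle\in\Z$ whenever $i=\tau i\in\Iw$.

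Put $\theta=-\wb\tau$ and $Y^\imath=\{\mu\in Y\mid\theta\mu=\mu\}$. The lattice $Y^\imath$ contains $\Ib$. It also contains every $i-\tau i$, since $i+\theta i\in i-\tau i+\Z[\Ib]$.

Call a node $i\in\Iw$ \emph{split} if $\tau i=i$ and $i\cdot j=0$ for all $j\in\Ib$. The parameters $\vs_i\in\A\setminus\{0\}$ and $\kappa_i\in\A$, for $i\in\Iw$, are subject to the conditions of \cite[\S3.2]{BW21}:
\begin{gather}
\overline{\kappa_i}=\kappa_i;\qquad \kappa_i=0\ \text{ unless $i$ is split and $\langle k,\alpha_i\rangle\in2\Z$ for all split $k$};\label{eq:kappa}\\
\vs_i=\vs_{\tau i}\ \text{ if }i\cdot\theta i=0;\qquad
\vs_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}q_i^{-\langle i,2\rho_\bullet+\wb\alpha_{\tau i}\rangle}\,\overline{\vs_i}.\label{eq:vs}
\end{gather}
The algebra $\Ui\subset\U$ is generated by $\Ub$, the $K_\mu$ with $\mu\in Y^\imath$, and the elements
\[
B_i=F_i+Y_i+\kappa_i\tK_i^{-1},\qquad Y_i=\vs_i\T_{\wb}(E_{\tau i})\tK_i^{-1}\qquad(i\in\Iw).
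\]
For $i\in\Ib$ we set $Y_i=0$, $\kappa_i=0$ and $B_i=F_i$.

The adjoint action is given by $\ad(E_j)x=E_jx-\tK_jx\tK_j^{-1}E_j$ and $\ad(F_j)x=[F_j,x]\tK_j$. We quote three facts.

\begin{itemize}
\item[(Q1)] (\cite[Lemma 3.5]{Ko14}.) For $i\in\Iw$, the space $V_i=\ad(\Ub)E_i$ is a finite-dimensional simple $\Ub$-module, with lowest weight vector $E_i$ and highest weight vector $\T_{\wb}(E_i)$.

\item[(Q2)] (\cite[Proposition 6.2]{Ko14}.) Let $\mathcal J$ be a set of words $J=(i_1,\dots,i_n)$ such that the monomials $F_J=F_{i_1}\cdots F_{i_n}$ form a basis of $\U^-$, and put $B_J=B_{i_1}\cdots B_{i_n}$. Then $\Ui$ is spanned by the $B_J\,y\,K_\mu$ with $J\in\mathcal J$, $y\in\Ub^+$, $\mu\in Y^\imath$.

\item[(Q3)] (\cite[Proposition 2.5, Lemma 2.9]{BK15}.) For $i\in\Iw$, the element $R_i=r_i(\T_{\wb}(E_i))$ of $\Ub^+$ satisfies $\sigma\tau(R_i)=\pm R_i$ and
\[
\psi(R_i)=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}q_i^{2-\langle i,2\rho_\bullet+\wb\alpha_i\rangle}\,\sigma\tau(R_{\tau i}).
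\]
\end{itemize}

\subsection{}

Let $\breve X\subset X$ be generated by $(1-\theta)X$ and the roots $\alpha_i$ with $\kappa_i\ne0$. Put $X_\imath=X/\breve X$, and regard its elements as cosets. The involution $\theta$ acts on $\breve X$ by $-1$, so $Y^\imath$ pairs trivially with $\breve X$. Since $\theta i=-i$ for split $i$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:parity}
\langle i,\breve X\rangle\subset2\Z\qquad\text{for every split }i.
\end{equation}
Each $B_i$ is homogeneous for the $X_\imath$-grading of $\U$, so $\Ui$ is a graded subalgebra. Its modified form is
\[
\Uidot=\bigoplus_{\zi\in X_\imath}\Uidot\one_{\zi},\qquad
\Uidot\one_{\zi}=\Ui\Big/\sum_{\mu\in Y^\imath}\Ui\big(K_\mu-q^{\langle\mu,\zi\rangle}\big),
\]
with multiplication defined as for $\Udot$. It acts on weight $\U$-modules and on $\Udot$, with $\one_{\zi}$ acting as the projection to the weights in $\zi$. Its integral form is the $\A$-algebra
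\[
\aA\Uidot=\{u\in\Uidot\mid u\,\aA\Udot\subset\aA\Udot\}=\{u\in\Uidot\mid u\one_\zeta\in\aA\Udot\text{ for all }\zeta\in X\}.
\]

\begin{rem}
In \cite{BW21} one takes $\breve X=(1-\theta)X$. The action of $\Uidot$ on $\Udot$ used there presupposes that each $B_i$ is homogeneous in $\U$, and then the two definitions agree. Ours makes this action available for every root datum.
\end{rem}

\subsection{The quasi-$K$-matrix}

The following theorem originates in \cite{BW18a}. It is due to \cite{BK15,CLW21} and \cite[Theorem 6.10]{BK19} when all $|\langle i,\alpha_j\rangle|\le3$ or $\Ib=\emptyset$, as assumed in \cite{BW21}. That assumption was removed in \cite[\S7]{AV22} and \cite{Ko22}; see also \cite{KY26}.

\begin{thm}\label{thm:Ups}
The algebra $\Ui$ has an anti-linear involution $\ipsi$ that fixes all $B_i$ and agrees with $\psi$ on $\Ub$ and on the $K_\mu$. There is a unique formal sum $\Upsilon=\sum_\nu\Upsilon_\nu$, with $\Upsilon_\nu\in\U^+_\nu$ and $\Upsilon_0=1$, such that
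\begin{equation}\label{eq:Ups}
\ipsi(u)\,\Upsilon=\Upsilon\,\psi(u)\qquad(u\in\Ui).
\end{equation}
\end{thm}

The only input from \cite{BW21} in these proofs is that the sign in (Q3) is $+$. We prove this in Theorem~\ref{thm:FL}, without using Theorem~\ref{thm:Ups}.

Equation \eqref{eq:Ups} is also satisfied by $\psi(\Upsilon)^{-1}$ and, by homogeneity, by $\sum_{\nu\in\breve X}\Upsilon_\nu$. Hence
\begin{equation}\label{eq:Ups2}
\Upsilon\,\psi(\Upsilon)=1,\qquad\Upsilon_\nu=0\ \text{ unless }\nu\in\breve X.
\end{equation}
We extend $\ipsi$ to $\Uidot$ by letting it fix the idempotents.

\section{Fundamental Lemma and rank one relations}\label{sec:lem}

In this section we determine the sign in (Q3), and then record the relations between $F_i$ and $Y_i$ in a form common to all nodes.

\begin{lem}\label{lem:V}
Let $i\in\Iw$, $j\in\Ib$, and let $x\in V_i$ be a weight vector.
\begin{enumerate}
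\item $\ad(F_j)x$ is a nonzero scalar times ${}_jr(x)$.
\item ${}_ir(x)=0$ unless $x$ has weight $\alpha_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $V_i$ is generated from $E_i$ by the operators $\ad(E_k)$, $k\in\Ib$. The product rules give
\[
r_j(\ad(E_k)x)=E_k\,r_j(x)-q^{k\cdot|x|+k\cdot j}\,r_j(x)E_k,\qquad
{}_ir(\ad(E_k)x)=q^{i\cdot k}\ad(E_k)({}_ir(x)).
\]
By the first formula $r_j(V_i)=0$, so (1) follows from \eqref{eq:comm}. The second formula and $\ad(E_k)1=0$ give (2).
\end{proof}

\begin{thm}[Fundamental Lemma of QSP]\label{thm:FL}
For all $i\in\Iw$ we have $\sigma\tau(R_i)=R_i$.
\end{thm}

\begin{proof}
By (Q3) and the invariance of the bilinear form, it is enough to find $y\in\U^+$ with $\sigma\tau(y)=y$ and $(y,R_i)\ne0$. Choose a reduced expression $\wb=s_{j_1}\cdots s_{j_N}$. The weight $-\alpha_i$ is dominant for $\Ib$, so we may put
\[
y=E_{j_1}^{(a_1)}\cdots E_{j_N}^{(a_N)},\qquad a_k=\langle s_{j_N}\cdots s_{j_{k+1}}(j_k),-\alpha_i\rangle\in\N .
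\]
By the quantum Verma identities \cite[28.1.2, 39.3.7]{Lu94}, $y$ does not depend on the reduced expression. In the reduced expression $\wb=s_{\tau j_N}\cdots s_{\tau j_1}$, the letter $\tau j_k$ again receives the exponent $a_k$, because
\[
\tau\big(s_{j_1}\cdots s_{j_{k-1}}(j_k)\big)=-\wb s_{j_1}\cdots s_{j_{k-1}}(j_k)=s_{j_N}\cdots s_{j_{k+1}}(j_k).
\]
Thus $\sigma\tau(y)=y$.

The operator $\ad(F_{j_N}^{a_N}\cdots F_{j_1}^{a_1})$ moves the highest weight vector $\T_{\wb}(E_i)$ through the extremal weight spaces of $V_i$ to a nonzero multiple of $E_i$. By Lemma~\ref{lem:V}(1), so does $\delta=({}_{j_N}r)^{a_N}\cdots({}_{j_1}r)^{a_1}$. As $\delta$ commutes with $r_i$, the scalar $\delta(R_i)$ is nonzero. Finally, $(y,R_i)$ is a nonzero multiple of $\delta(R_i)$.
\end{proof}

Put $Z_i=\vs_iR_i/(q_i^{-1}-q_i)$ if $i=\tau i\in\Iw$, and $Z_i=0$ for all other $i\in\I$. Put $C_i=\tK_i^{-1}$ if $i$ is split, and $C_i=0$ otherwise. Then $B_i=F_i+Y_i+\kappa_iC_i$ for every $i\in\I$. For split $i$ we have $R_i=1$, so that $Z_i$ is a scalar. The relations below are known case by case; cf.\ \cite{Ko14,BK15} and \cite[\S5]{BW21}.

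\begin{lem}\label{lem:rel}
Let $i\in\I$ and $v=q_i^{-2}$. Then $Z_i$ commutes with $F_i$, $Y_i$ and $C_i$, and
\[
F_iY_i-vY_iF_i=Z_i(1-C_i^2),\quad C_iY_i=vY_iC_i,\quad F_iC_i=vC_iF_i,\quad \ipsi(Z_i)=-v^{-1}Z_i .
\]
\end{lem}

\begin{proof}
We may assume $i\in\Iw$. Put $x=\T_{\wb}(E_{\tau i})$. For $j\in\Ib$, the equation $\ad(E_j)x=0$ reads $E_jx=q^{-i\cdot j}xE_j$, so $E_j$ commutes with $Y_i$. Hence $Z_i\in\Ub^+$ commutes with $Y_i$, and clearly also with $F_i$ and $C_i$.

Next, $F_iY_i-vY_iF_i=\vs_i[F_i,x]\tK_i^{-1}$, which we compute by \eqref{eq:comm}. The pair $(r_i(x),{}_ir(x))$ is $(0,0)$ if $\tau i\ne i$, for weight reasons. It is $(1,1)$ if $i$ is split, and $(R_i,0)$ in the remaining case by Lemma~\ref{lem:V}(2). This proves the first relation. The next two are clear. The last follows from (Q3), Theorem~\ref{thm:FL} and \eqref{eq:vs}, which give $\psi(\vs_iR_i)=q_i^2\vs_iR_i$ when $\tau i=i$.
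\end{proof}

\section{A generating series of divided powers}\label{sec:DP}

This section contains the main computation. It produces lifts of the $F_i^{(n)}$ to $\Ui$ which are integral together with their bar conjugates.

\subsection{The factorization}

Let $v\ne1$ be a power of $q$, and put $(n)_v=1+v+\dots+v^{n-1}$. On power series in a central variable $t$ over a $\Qq$-algebra, consider the operator
\[
\partial g(t)=\frac{g(t)-g(vt)}{(1-v)t},\qquad\text{which satisfies}\qquad
\partial(g_1g_2)=(\partial g_1)\,g_2+g_1(vt)\,\partial g_2 .
\]
For commuting elements $x,z$, let $H_v(x,z;t)=\sum_nH_nt^n$ be the unique series with
\begin{equation}\label{eq:H}
\partial H=(x-tz)H,\qquad H_0=1 .
\end{equation}
Equivalently, $(n+1)_vH_{n+1}=xH_n-zH_{n-1}$, where $H_{-1}=0$. So $H_n$ is a polynomial in $x$ and $z$ with leading term $x^n/(n)_v!$ in $x$. It is a rescaled continuous $q$-Hermite polynomial; see \cite[\S5]{Ci13}. For $z=0$ we get the exponential $e_v(tx)=\sum_nt^nx^n/(n)_v!$.

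\begin{lem}\label{lem:fact}
Let $f,y,c,z$ be elements of a $\Qq$-algebra such that $z$ commutes with $f,y,c$ and
\begin{equation}\label{eq:rel}
fy-vyf=z(1-c^2),\qquad cy=vyc,\qquad fc=vcf .
\end{equation}
Let $\kappa\in\Qq$ and $b=f+y+\kappa c$, and put $z'=-v^{-1}z$. Then
\begin{align}
H_v(b,z;t)&=e_v(ty)\;H_v(\kappa,z;tc)\;e_v(tf),\label{eq:fact1}\\
H_{v^{-1}}(b,z';t)&=e_{v^{-1}}(tf)\;H_{v^{-1}}(\kappa,z';tc)\;e_{v^{-1}}(ty).\label{eq:fact2}
\end{align}
\end{lem}

\begin{proof}
The substitution $(f,y,v,z)\mapsto(y,f,v^{-1},z')$ preserves \eqref{eq:rel} and $b$, so it suffices to prove \eqref{eq:fact1}. Induction on $n$ gives
\[
fy^n=v^ny^nf+(n)_v\,z\,y^{n-1}(1-v^{n-1}c^2).
\]
Together with $c\,e_v(ty)=e_v(vty)\,c$, this yields
\begin{equation}\label{eq:move}
(f+\kappa c-tz)\,e_v(ty)=e_v(vty)\,(f+\kappa c-tzc^2).
\end{equation}
The series $g(t)=H_v(\kappa,z;tc)$ satisfies $\partial g=(\kappa c-tzc^2)g$ and $g(vt)f=fg(t)$. Therefore
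\[
\partial\big(g(t)e_v(tf)\big)=(f+\kappa c-tzc^2)\,g(t)e_v(tf).
\]
If $G$ denotes the right side of \eqref{eq:fact1}, then by \eqref{eq:move}
\[
\partial G=yG+e_v(vty)\,(f+\kappa c-tzc^2)\,g(t)e_v(tf)=(b-tz)G .
\]
As $G$ has constant term $1$, it equals $H_v(b,z;t)$.
\end{proof}

\subsection{Integral elements}

Fix $i\in\I$ and let $v=q_i^{-2}$. With the usual divided powers $x^{(n)}=x^n/[n]_i!$, we have
\[
e_{v^{\pm1}}(tx)=\sum_nq_i^{\pm n(n-1)/2}x^{(n)}t^n .
\]
Define $h_i(t)\in\Qq[[t]]$ to be $H_v(\kappa_i,Z_i;t)$ if $i$ is split, and $1$ otherwise. In both cases $H_v(\kappa_i,Z_i;tC_i)=h_i(t\tK_i^{-1})$. For split $i$, equation \eqref{eq:H} says that
\[
h_i(vt)=\big(1-(1-v)\kappa_it-q_i^{-1}\vs_it^2\big)\,h_i(t).
\]
The first factor on the right lies in the group $1+t\A[[t]]$. Hence
\begin{equation}\label{eq:ratio}
h_i(q_i^at)/h_i(q_i^{a'}t)\in\A[[t]]\qquad\text{whenever } a-a'\in2\Z .
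\end{equation}
The same then holds for the series $\overline{h_i}$ obtained by conjugating the coefficients.

For $\la\in X$, we define elements $D_{i,\la}^{(n)}\in\Ui$ by
\begin{equation}\label{eq:D}
\sum_{n\ge0}q_i^{n(n-1)/2}D_{i,\la}^{(n)}\,t^n=\frac{H_v(B_i,Z_i;t)}{h_i(q_i^{-m}t)},\qquad m=\langle i,\la\rangle .
\end{equation}

\begin{prop}\label{prop:D}
For $i\in\I$, $\la\in X$ and $n\ge0$, the element $D=D_{i,\la}^{(n)}$ has the following properties:
\begin{enumerate}
\item $D\in F_i^{(n)}+\U_{<n}$;
\item both $D\one_\zeta$ and $\ipsi(D)\one_\zeta$ lie in $\aA\Udot$, for all $\zeta\in\la+\breve X$.
\end{enumerate}
\end{prop}

\begin{proof}
The element $D$ is a polynomial in $B_i$ over $\Ub^+$ with leading term $B_i^n/[n]_i!$, and $B_i\in F_i+\U_{<1}$. This gives (1).

By Lemma~\ref{lem:rel}, applying $\ipsi$ to the coefficients of $H_v(B_i,Z_i;t)$ gives $H_{v^{-1}}(B_i,-v^{-1}Z_i;t)$. So by Lemmas~\ref{lem:rel} and~\ref{lem:fact}, the series \eqref{eq:D} and its image under $\ipsi$ are
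\[
e_v(tY_i)\,\frac{h_i(t\tK_i^{-1})}{h_i(q_i^{-m}t)}\,e_v(tF_i)
\qquad\text{and}\qquad
e_{v^{-1}}(tF_i)\,\frac{\overline{h_i}(t\tK_i^{-1})}{\overline{h_i}(q_i^{m}t)}\,e_{v^{-1}}(tY_i).
\]
The outer factors are integral on every weight, because for $i\in\Iw$ the element $Y_i^{(a)}$ is a power of $q$ times $\vs_i^a\,\T_{\wb}(E_{\tau i}^{(a)})\tK_i^{-a}$. The middle factors equal $1$ unless $i$ is split. If $i$ is split and we multiply by $\one_\zeta$ on the right, they are evaluated at weights $\zeta'\in\zeta+\Z\alpha_i$. For these, $\langle i,\zeta'\rangle-m$ is even by \eqref{eq:parity}, so \eqref{eq:ratio} applies. This proves (2).
\end{proof}

\begin{example}
For split $i$ one finds
\[
D_{i,\la}^{(2)}=\frac{(B_i-q_i^{-m}\kappa_i)(B_i-q_i^{-m-2}\kappa_i)+q_i^{-m}[m]_i\,\vs_i}{[2]_i}.
\]
This is not bar invariant in general. For $\kappa_i=0$, $\vs_i=q_i^{-1}$ and $m=0,-1$, it specializes to the familiar $\imath$divided powers $B_i^2/[2]_i$ and $(B_i^2-1)/[2]_i$ of \cite{BW18a,BeW18}.
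\end{example}

\section{$\imath$Canonical bases for modules}\label{sec:mod}

In this section we prove part (A). The induction is modelled on \cite{BW16} and \cite[\S6]{BW21}.

\subsection{Integrality of the action of $\Upsilon$}

\begin{prop}\label{prop:int}
Let $M=L(\la_1)\otimes\cdots\otimes L(\la_\ell)$ with $\la_k\in X^+$. Then $\Upsilon$ preserves $\aA M$.
\end{prop}

\begin{proof}
The case $\ell=0$ is trivial. Assume the claim for $M$, and let $\mu\in X^+$. Put $N=\aA M\otimes_\A\aA L(\mu)$ and $N_{<d}=N\cap(M\otimes L(\mu)_{<d})$. We show by induction on $d$ that $\Upsilon N_{<d+1}\subset N$. For $d=0$ this holds because $\Upsilon(m\otimes\eta_\mu)=\Upsilon m\otimes\eta_\mu$.

For $d>0$, the module $N_{<d+1}$ is spanned by $N_{<d}$ and the vectors $m\otimes F_i^{(n)}x$, where $n\ge1$, $m\in\aA M$ and $x\in\aA L(\mu)$ are weight vectors, and $x$ has depth $d-n$. Let $\la$ be the weight of $m\otimes x$, and $D=D_{i,\la}^{(n)}$. By Proposition~\ref{prop:D}, $\psi(D)\one_\la=\psi(D\one_\la)$ is integral and $\psi(D)\in F_i^{(n)}+\U_{<n}$. So \eqref{eq:tri} gives
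\[
m\otimes F_i^{(n)}x\in\psi(D)(m\otimes x)+N_{<d}.
\]
Applying $\Upsilon$, and using \eqref{eq:Ups} and the induction hypothesis, we get
\[
\Upsilon(m\otimes F_i^{(n)}x)\in\ipsi(D)\,\Upsilon(m\otimes x)+N .
\]
The vector $\Upsilon(m\otimes x)$ lies in $N$ by induction, and its weights lie in $\la+\breve X$ by \eqref{eq:Ups2}. By Proposition~\ref{prop:D}(2), $\ipsi(D)$ maps it into $N$.
\end{proof}

\subsection{The $\imath$canonical bases}

On a module $M$ as above, put $\ipsi=\Upsilon\circ\psi$. By \eqref{eq:Ups} and \eqref{eq:Ups2}, this is an anti-linear involution that preserves the $X_\imath$-grading, and
\begin{equation}\label{eq:compat}
\ipsi(um)=\ipsi(u)\,\ipsi(m)\qquad(u\in\Uidot,\ m\in M).
\end{equation}
Following \cite[Definition 6.11]{BW21}, a basis makes a module a \emph{based $\Ui$-module} if it is $X_\imath$-homogeneous, its $\A$-span is stable under $\aA\Uidot$, and the anti-linear map fixing it satisfies \eqref{eq:compat}. (The remaining axiom there, on reduction at $q=\infty$, holds for any basis.)

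\begin{thm}\label{thm:A}
Let $M=L(\la_1)\otimes\cdots\otimes L(\la_\ell)$ with $\la_k\in X^+$.
\begin{enumerate}
\item For each $b\in\B(M)$ there is a unique $\ipsi$-invariant vector $b^\imath\equiv b$. The difference $b^\imath-b$ is a $q^{-1}\Z[q^{-1}]$-combination of elements of $\B(M)$ of strictly higher weight.
\item The $b^\imath$ form a $\Z[q^{-1}]$-basis of $\cL$ and an $\A$-basis of $\aA M$. This basis, the $\imath$canonical basis, makes $M$ a based $\Ui$-module.
\item For $\la,\mu\in X^+$ and $w\in W$, the submodule $L(w\la,\mu)$ is spanned by $\imath$canonical basis vectors. So it is a based $\Ui$-submodule of $L(\la)\otimes L(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:int}, $\ipsi(b)-b=(\Upsilon-1)b$ is an $\A$-combination of canonical basis vectors whose weights are strictly higher than that of $b$ and lie in the same coset of $\breve X$. Apply Lemma~\ref{lem:Lu}, with $d(b)$ the height of $\sum_k\la_k$ minus the weight of $b$. This gives $b^\imath$. By uniqueness, $b^\imath$ lies in every $\Upsilon$-stable subspace that contains $b$ and is spanned by canonical basis vectors. This proves (1) and the homogeneity of $b^\imath$. In view of Proposition~\ref{prop:Lw}, it also proves (3). The rest of (2) follows from unitriangularity, \eqref{eq:compat} and the definition of $\aA\Uidot$.
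\end{proof}

We set $0^\imath=0$. By Lemma~\ref{lem:Lu}, this is the only $\ipsi$-invariant vector congruent to $0$.

\section{The canonical basis of the modified $\imath$quantum group}\label{sec:alg}

In this section we prove part (B). Fix a coset $\zi\in X_\imath$. For $\zeta\in\zi$, the integers $\langle j,\zeta\rangle$ with $j\in\Ib$ do not depend on $\zeta$. We write $\zeta\to\infty$ if $\langle i,\zeta\rangle\to+\infty$ for all $i\in\Iw$.

There are arbitrarily large $\la,\mu\in X^+$ with $\wb\la+\mu\in\zi$: for $\zeta_0\in\zi$ and $\nu\gg0$, take $\la=\tau\nu$ and $\mu=\zeta_0+\nu$. Since $\langle i,\wb\la\rangle\ge0$ for $i\in\Iw$, we have $\wb\la+\mu\to\infty$ as $\mu$ grows.

\subsection{The maps $p_\zeta$ and their limit}

Consider the space $\Pa=\U^-\Ub^+\cong\U^-\otimes\Ub^+$ and its lattice $\aA\Pa=\aA\U^-\,\aA\Ub^+$. We grade them by the height of the factor in $\U^-$, and write $\Pa_{<n}$ for the part of degree less than $n$. The \emph{leading term} of a nonzero element is its component of largest degree.

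Let $\pi:\U^+\to\Ub^+$ be the algebra projection that kills the $E_i$ with $i\in\Iw$. For $\zeta\in\zi$, define
\[
p_\zeta:\Udot\one_\zeta\to\Pa,\qquad xy\one_\zeta\mapsto x\,\pi(y)\qquad(x\in\U^-,\ y\in\U^+).
\]
Its kernel is the left ideal $\Udot(\ker\pi)\one_\zeta$, and it maps $\aA\Udot\one_\zeta$ onto $\aA\Pa$. For $u\in\Uidot\one_{\zi}$ we write $p_\zeta(u)=p_\zeta(u\one_\zeta)$.

\begin{lem}\label{lem:p}
Let $\zeta\in\zi$.
\begin{enumerate}
\item The map $p_\zeta:\Uidot\one_{\zi}\to\Pa$ is bijective. For $u\ne0$, the leading term of $p_\zeta(u)$ does not depend on $\zeta$, and $\psi$ takes it to the leading term of $p_\zeta(\ipsi(u))$.
\item We have $p_\zeta(\aA\Uidot\one_{\zi})=\aA\Pa$. The algebra $\aA\Uidot$ is $\ipsi$-stable. It is generated by the elements $D_{i,\la}^{(n)}\one_{\la+\breve X}$ and $E_j^{(n)}\one_{\la+\breve X}$, for $i\in\I$, $j\in\Ib$, $\la\in X$ and $n\ge0$.
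\end{enumerate}
\end{lem}

\begin{proof}
(1) By (Q2), a nonzero $u$ can be written as $\sum_{J\in\mathcal J}B_Jy_J\one_{\zi}$ with $y_J\in\Ub^+$. If $n$ is the largest length $|J|$ with $y_J\ne0$, then
\[
p_\zeta(u)\in\sum_{|J|=n}F_Jy_J+\Pa_{<n}.
\]
This gives injectivity, and surjectivity by induction on the degree. The claims on leading terms follow as well, since $\ipsi(u)=\sum_JB_J\psi(y_J)\one_{\zi}$.

(2) Let $\mathcal H$ be the $\A$-algebra generated by the listed elements. By Proposition~\ref{prop:D}, both $\mathcal H$ and $\ipsi(\mathcal H)$ are contained in $\aA\Uidot$. Regard $\Pa$ as a quotient module of $\Udot\one_\zeta$. Then $p_\zeta(\mathcal H\one_{\zi})$ is an $\mathcal H$-submodule of $\aA\Pa$ containing $\aA\Ub^+$. For $x\in\aA\Pa$ of degree $d$ and of weight $\la$ in this module, Proposition~\ref{prop:D} gives
\[
D_{i,\la}^{(n)}\cdot x\in F_i^{(n)}x+(\aA\Pa\cap\Pa_{<n+d}).
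\]
By induction on the degree, $p_\zeta(\mathcal H\one_{\zi})=\aA\Pa$. Since $p_\zeta$ is injective and maps $\aA\Uidot\one_{\zi}$ into $\aA\Pa$, we get $\mathcal H\one_{\zi}=\aA\Uidot\one_{\zi}$. This holds for all $\zi$, and (2) follows.
\end{proof}

\begin{lem}\label{lem:lim}
For $u\in\Uidot\one_{\zi}$, the function $\zeta\mapsto p_\zeta(u)$ on $\zi$ is a polynomial in the $q_i^{-\langle i,\zeta\rangle}$, $i\in\Iw$, with coefficients in $\Pa$. In particular, it stays in a finite-dimensional subspace and has a $q^{-1}$-adic limit $p_\infty(u)\in\Pa$ as $\zeta\to\infty$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the algebra generated by the $K_\mu$ $(\mu\in Y^\imath)$ and the $\tK_i^{-1}$ $(i\in\Iw)$. As in \cite{KY21}, consider the algebra generated by $\mathcal C$, $\U^-$, $\Ub^+$ and the elements $\tE_i=E_i\tK_i^{-1}$ $(i\in\Iw)$. It contains $\Ui$, because $Y_i\in\Ub^+\tE_{\tau i}\Ub^+\,\tK_{\tau i}\tK_i^{-1}$ and $\tau i-i\in Y^\imath$. Moving an $F_k$ to the left past an $E_j$ $(j\in\Ib)$ or an $\tE_i$ produces only a power of $q$ and a correction term in $\mathcal C$, since
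\[
\tE_iF_i-q_i^2F_i\tE_i=q_i^2\,\frac{1-\tK_i^{-2}}{q_i-q_i^{-1}} .
\]
Hence $\Ui\subset\U^-\U^+\mathcal C$. On $\one_\zeta$, each $K_\mu$ with $\mu\in Y^\imath$ acts by a scalar independent of $\zeta\in\zi$, and $\tK_i^{-1}$ acts by $q_i^{-\langle i,\zeta\rangle}$.
\end{proof}

\subsection{The canonical basis of $\Pa$}

Let $S=\B_\bullet\times\B$. For $s=(b_1,b_2)\in S$, let $d(s)$ be the height of $b_2$. We need the parabolic part of $\dot\B$ (cf.\ \cite{Ka94}, \cite[\S2]{BW18b}), and the fact that it is constant along $\zi$.

\begin{lem}\label{lem:beta}
For $s=(b_1,b_2)\in S$ there is an element $\beta_s\in b_2^-b_1^++\Pa_{<d(s)}$ such that $b_1\diamondsuit_\zeta b_2=\beta_s\one_\zeta$ for all $\zeta\in\zi$. The $\beta_s$ form an $\A$-basis of $\aA\Pa$.
\end{lem}

\begin{proof}
Let $\zeta,\zeta'\in\zi$. Take $\mu\gg0$, and put $\la=\mu-\zeta$ and $\la'=\mu-\zeta'$. The simple $\Ub$-module $V=\Ub^+\xi_{-\la}$ is spanned by canonical basis vectors and is killed by the $F_i$ with $i\in\Iw$. So $V\otimes L(\mu)$ is stable under $\Pa$ and $\psi$. By (C1), (C2) and Lemma~\ref{lem:Lu}, applied to this subspace,
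\[
(b_1\diamondsuit_\zeta b_2)(\xi_{-\la}\otimes\eta_\mu)\in b_1^+\xi_{-\la}\otimes b_2^-\eta_\mu+V\otimes L(\mu)_{<d(s)} .
\]
By \eqref{eq:tri} and induction on depth, this vector equals $\beta(\xi_{-\la}\otimes\eta_\mu)$ for some $\beta\in b_2^-b_1^++\Pa_{<d(s)}$ of weight $|b_1|-|b_2|$.

The weights $\la$ and $\la'$ agree on $\Ib$. So $y\xi_{-\la}\mapsto y\xi_{-\la'}$ is an isomorphism $V\to V'=\Ub^+\xi_{-\la'}$ that preserves canonical bases and commutes with $\Ub$ and $\U^-$. By \eqref{eq:Delta} and (C1), the induced map $V\otimes L(\mu)\to V'\otimes L(\mu)$ commutes with $\Pa$ and $\psi$. Hence the same $\beta$ satisfies $(b_1\diamondsuit_{\zeta'}b_2)(\xi_{-\la'}\otimes\eta_\mu)=\beta(\xi_{-\la'}\otimes\eta_\mu)$.

Having fixed weight and bounded degree, $\beta$ lies in a finite-dimensional space independent of $\mu$. By (C2), the map $u\mapsto u(\xi_{-\la}\otimes\eta_\mu)$ is injective on any given finite-dimensional subspace of $\Udot\one_\zeta$ once $\mu\gg0$, and likewise for $\zeta'$. Therefore $b_1\diamondsuit_\zeta b_2=\beta\one_\zeta$ and $b_1\diamondsuit_{\zeta'}b_2=\beta\one_{\zeta'}$. The first equation determines $\beta=\beta_s$ and shows that it lies in $\aA\Pa$. The last claim follows by unitriangularity.
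\end{proof}

\subsection{The $\imath$canonical basis}

\begin{thm}\label{thm:B}
Let $\zi\in X_\imath$ and $(b_1,b_2)\in\B_\bullet\times\B$.
\begin{enumerate}
\item There is a unique element $u=b_1\diamondsuit^\imath_{\zi}b_2$ of $\Uidot\one_{\zi}$ such that
\begin{equation}\label{eq:main}
u(\eta_{\wb\la}\otimes\eta_\mu)=\big((b_1\diamondsuit_\zeta b_2)(\eta_{\wb\la}\otimes\eta_\mu)\big)^\imath\in L(\wb\la,\mu)
\end{equation}
for all $\la,\mu\gg0$ with $\zeta=\wb\la+\mu\in\zi$. For such $\la,\mu$ the vector \eqref{eq:main} is nonzero.
\item The element $b_1\diamondsuit^\imath_{\zi}b_2$ is fixed by $\ipsi$.
\item As $\zi$ and $(b_1,b_2)$ vary, these elements form a $\Qq$-basis of $\Uidot$ and an $\A$-basis of $\aA\Uidot$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Construction.} Fix $\zeta_0\in\zi$. By Lemmas~\ref{lem:p} and~\ref{lem:beta}, the elements $p_{\zeta_0}^{-1}(\beta_s)$ form an $\A$-basis of $\aA\Uidot\one_{\zi}$ and a $\Qq$-basis of $\Uidot\one_{\zi}$. The leading terms $b_2^-b_1^+$ are $\psi$-invariant, so $\ipsi$ acts unitriangularly on this basis with respect to $d$. Lemma~\ref{lem:Lu} gives a $\ipsi$-invariant $\A$-basis $\{m_s\}$, and
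\[
p_\zeta(m_s)\in\beta_s+\sum_{d(r)<d(s)}\A\,\beta_r\qquad\text{for every }\zeta\in\zi
\]
by Lemma~\ref{lem:p}. By Lemma~\ref{lem:lim}, $p_\infty(m_s)-\beta_s$ is a finite combination of the same $\beta_r$ with coefficients in $\Z(\!(q^{-1})\!)$. Now
\[
\Z(\!(q^{-1})\!)=\{a\in\A\mid\overline a=a\}\oplus q^{-1}\Z[[q^{-1}]].
\]
So we can subtract from $m_s$ bar invariant multiples of finitely many $m_r$, first with $d(r)=d(s)-1$, then with $d(r)=d(s)-2$, and so on, to obtain an element $u_s$ with
\[
p_\infty(u_s)\in\beta_s+\sum_{d(r)<d(s)}q^{-1}\Z[[q^{-1}]]\,\beta_r .
\]
The $u_s$ are $\ipsi$-invariant and unitriangular in the $m_s$. So they satisfy (2) and (3).

\emph{The action on modules.} The coefficients of $p_\zeta(u_s)$ lie in $\A$. By Lemma~\ref{lem:lim}, they vanish outside a fixed finite set and converge to those of $p_\infty(u_s)$. Hence, if $\langle i,\zeta\rangle$ is large enough for all $i\in\Iw$, then
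\begin{equation}\label{eq:cong}
p_\zeta(u_s)\in\beta_s+\sum_rq^{-1}\Z[q^{-1}]\,\beta_r .
\end{equation}
Let $\zeta=\wb\la+\mu\in\zi$ be such a weight, with $\la,\mu\in X^+$, and put $\eta=\eta_{\wb\la}\otimes\eta_\mu$. Since $\la-\wb\la\in\N[\Ib]$, the ideal $\ker\pi$ kills $\eta$. Thus $u\eta=p_\zeta(u)\eta$ for all $u\in\Uidot\one_{\zi}$. Moreover $\N[\Ib]\cap\breve X=0$, as $\theta$ acts by $1$ on the first set and by $-1$ on the second. So $\Upsilon\eta=\eta$ by \eqref{eq:Ups2}, and $\ipsi(\eta)=\eta$.

By \eqref{eq:compat}, the vector $u_s\eta$ is $\ipsi$-invariant. Each $\beta_r\eta$ is a canonical basis vector or zero, by Lemma~\ref{lem:beta} and Proposition~\ref{prop:Lw}. So \eqref{eq:cong} gives $u_s\eta\equiv\beta_s\eta$. By the uniqueness in Theorem~\ref{thm:A}, $u_s\eta=(\beta_s\eta)^\imath$, which is \eqref{eq:main}.

\emph{Uniqueness and nonvanishing.} It remains to show that $u\eta\ne0$ for $0\ne u\in\Uidot\one_{\zi}$ and $\la,\mu\gg0$. The leading term $\sum_kx_ky_k$ of $p_\zeta(u)$, with $x_k\in\U^-$ and $y_k\in\Ub^+$, does not depend on $\zeta$. By \eqref{eq:tri}, the component of $u\eta$ of that depth in the second factor is $\sum_ky_k\eta_{\wb\la}\otimes x_k\eta_\mu$. Here $\eta_{\wb\la}$ is the lowest weight vector of a simple $\Ub$-module, with $\langle j,\wb\la\rangle=-\langle\tau j,\la\rangle$ for $j\in\Ib$. For $\la,\mu\gg0$, the maps $y\mapsto y\eta_{\wb\la}$ and $x\mapsto x\eta_\mu$ are therefore injective on the spans of the $y_k$ and of the $x_k$. So this component is nonzero.
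\end{proof}

\begin{rem}
The proof gives \eqref{eq:main} for all dominant $\la,\mu$ with $\wb\la+\mu\in\zi$, as soon as the numbers $\langle i,\wb\la+\mu\rangle$ with $i\in\Iw$ are large. Both sides may then vanish. No condition at the nodes of $\Ib$ is needed.
\end{rem}

\end{document}
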